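# Instability of multiply charged tightly self-trapped vortices at large norm in bosonic condensates with the electromagnetically-induced gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A three-dimensional Bose–Einstein condensate with contact repulsion and laser-induced $1/r$ attraction supports tightly self-trapped modes (TSTMs) with embedded vorticity. Simulations for winding numbers $S\le6$ have suggested that these vortices are stable whenever the norm $N$ is large. We decide the large-norm stability problem for every $S\ge2$, and the answer is the opposite one. We first prove that vortex TSTMs exist for all $S$ and $N$, are orbitally stable against axisymmetric perturbations, and converge at large $N$ to a compacton pierced by a vortex line. We then prove that, for each $S\ge2$, they are linearly and orbitally unstable for all sufficiently large $N$, with no stability windows. The azimuthal channel $m=S$ alone contains of order $\sqrt N$ modes whose growth rates are of order $N$. Both orders are sharp. The proof is analytical and rests on the limit of a Fredholm determinant.

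## I. INTRODUCTION

Self-trapped vortices are among the most fragile solitons. In three dimensions (3D), azimuthal perturbations usually split them, especially when the winding number $S$ exceeds one [1]. Long-range attraction is a natural candidate for a stabilizing mechanism. O'Dell *et al.* [2] showed that off-resonant laser beams can induce an interatomic potential $\sim-1/r$ in a Bose–Einstein condensate. The resulting Gross–Pitaevskii equation (GPE) also describes Newtonian Bose stars.

For this model, Zhao *et al.* [3] found compacton-like states, which they named tightly self-trapped modes (TSTMs). From direct simulations they reported stable vortex TSTMs with $S\le6$. They concluded that every vortex family is stable once the norm $N$, or the contact repulsion $g$, is large enough.

Other work leaves this conclusion undecided. Dmitriev *et al.* [4] gave an energy argument for instability when $g\le0$, and found numerically that repulsion stabilizes $S=1$. Recent computations confirm the latter effect [5]. Simulations at a fixed mass showed the decay of vortices with $S\ge2$ [6]. In condensates without gravity, numerical studies show alternating windows of stability and instability in finite traps [7], and a weak instability in a uniform medium [8]. Rigorous results on multiply charged vortices show that they are saddle points of the energy [9,10], which does not imply the existence of a growing mode. To our knowledge, no proof of dynamical stability or instability has been available for self-trapped vortices with $S\ge2$ and strong repulsion.

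In this paper we construct the vortex TSTMs for all $S$ and $N$, and prove that those with $S\ge2$ are unstable for all large $N$. This replaces the large-norm conclusion of Ref. [3] by a theorem covering every $S\ge2$.

The main difficulty is that the linearized problem is not self-adjoint. An instability of a cross-section of the vortex need not survive in a finite, inhomogeneous 3D body. We therefore argue by contradiction. If there were few growing modes, the normalized logarithm of a Fredholm determinant would have a holomorphic limit. We compute this limit and show that it must be singular. The use of subharmonic limits of determinants comes from semiclassical spectral theory [11]. We also use the Kelvin–Tait–Chetaev principle, according to which damping turns negative-energy directions into growing modes [12].

The model and the results are formulated in Section II. Stationary solutions are constructed in Section III, and the vortex core is analyzed in Section IV. The instability is proved in Section V. Section VI concludes the paper.

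## II. THE MODEL

The GPE of Ref. [3] is

$$
i\partial_t\psi=-\tfrac12\nabla^2\psi+g|\psi|^2\psi-\kappa\psi\int\frac{|\psi(\mathbf r')|^2}{|\mathbf r-\mathbf r'|}\,d\mathbf r',\qquad \int|\psi|^2d\mathbf r=N,
\tag{1}
$$

with $g,\kappa>0$. Put $\ell=\sqrt{g/(4\pi\kappa)}$ and $n_0=N/(4\pi^2\ell^3)$, and define

$$
\varepsilon^2=\frac{\pi^{3/2}}{N\sqrt{g\kappa}},\qquad \omega_0=gn_0=\frac{2\kappa^{3/2}N}{\sqrt{\pi g}}.
\tag{2}
$$

We measure density in units of $n_0$, time in units of $1/\omega_0$, and length in units of the healing length $\varepsilon\ell$. Equation (1) becomes

$$
i\partial_t\psi=-\Delta\psi+|\psi|^2\psi-U\psi,\qquad U=\varepsilon^2(-\Delta)^{-1}|\psi|^2 .
\tag{3}
$$

Large $N$ and large $g$ both correspond to $\varepsilon\to0$.

Let $(r,\theta,z)$ be the cylindrical coordinates of the position $x$, and let $y=\varepsilon x$. In terms of $y$, the norm is $\int|\psi|^2dy=4\pi^2$, and the energy is

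$$
E[\psi]=\varepsilon^2\int|\nabla_y\psi|^2dy+\mathcal F[|\psi|^2],\qquad
\mathcal F[n]=\frac12\int n^2dy-\frac12\iint\frac{n(y)n(y')}{4\pi|y-y'|}\,dy\,dy'.
$$

Nodeless vortices are finite-energy solutions $\psi=e^{-i\mu t+iS\theta}u(r,z)$ with $u>0$ for $r>0$. They satisfy

$$
-\Delta u+\frac{S^2}{r^2}u+u^3=Wu,\qquad W=\mu+U.
\tag{4}
$$

Two limiting profiles appear below. The first is the Thomas–Fermi compacton [2], $\rho=\max(W_0,0)$, where

$$
W_0(y)=\frac{\sin|y|}{|y|}\quad(|y|\le\pi),\qquad W_0(y)=\frac{\pi}{|y|}-1\quad(|y|\ge\pi).
$$

One checks that $\int\rho\,dy=4\pi^2$ and $W_0=(-\Delta_y)^{-1}\rho-1$.

The second is the planar vortex profile $f(r)$, which solves

$$
\Delta_rf-\frac{S^2}{r^2}f+(1-f^2)f=0,\qquad f(0)=0,\quad f(\infty)=1,
\tag{5}
$$

where $\Delta_r=\partial_r^2+r^{-1}\partial_r$. It is known [13] that $f'>0$, that $f/r^S$ is a smooth positive function of $r^2$, and that $r^2(1-f^2)\to S^2$ as $r\to\infty$.

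By a *TSTM family* we mean any family of nodeless vortices, with $S$ fixed and $\varepsilon\to0$, such that

$$
u^2\to\rho\ \text{ in }L^1(dy)\cap L^2(dy),\qquad \mu\to-1 .
\tag{6}
$$

**Theorem 1.** *Let $S\ge1$.*

*(a) For every $\varepsilon>0$, the energy at fixed norm attains its minimum among functions $v(r,z)e^{iS\theta}\in H^1$ at a nodeless vortex. The set of minimizers is orbitally stable in $H^1$ against perturbations of the same form.*

*(b) After shifts along $z$, the nodeless minimizers form a TSTM family.*

*(c) Every TSTM family satisfies, with $\rho=\rho(\varepsilon x)$,*

$$
\sup_x|W-W_0(\varepsilon x)|\to0,\qquad \sup_x\big|u-\sqrt\rho\,f(\sqrt\rho\,r)\big|\to0 .
\tag{7}
$$

For $S=0$, existence and the Thomas–Fermi limit are known [14].

Perturbations with azimuthal index $m$ are taken as

$$
\psi=e^{-i\mu t+iS\theta}\left[u+a(r,z)e^{\lambda t-im\theta}+\overline{b(r,z)}\,e^{\bar\lambda t+im\theta}\right].
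$$

For $m=S$ and $w=(a,b)$, the linearization of Eq. (3) is

$$
\mathcal Hw=i\lambda\sigma_3w,\qquad \mathcal H=T+V_\varepsilon-\mathcal G,
\tag{8}
$$

in $L^2(r\,dr\,dz;\mathbb C^2)$. Here $\sigma_3=\mathrm{diag}(1,-1)$, $T=T_\perp-\partial_z^2$, and

$$
T_\perp=\begin{pmatrix}-\Delta_r&0\\0&-\Delta_r+4S^2/r^2\end{pmatrix},\qquad
V_\varepsilon=\begin{pmatrix}2u^2-W&u^2\\u^2&2u^2-W\end{pmatrix}.
$$

Both components of $\mathcal Gw$ equal $\varepsilon^2u\,(-\Delta+S^2/r^2)^{-1}[u(a+b)]$.

**Theorem 2.** *Let $S\ge2$, and consider any TSTM family. There are $c,\gamma,\varepsilon_0>0$ such that the following holds for every $\varepsilon<\varepsilon_0$.*

*(a) Problem (8) has at least $c/\varepsilon$ eigenvalues with $\operatorname{Re}\lambda\ge\gamma$, counted with algebraic multiplicity. Their number is at most $C/\varepsilon$, and they obey $|\lambda|\le C$.*

*(b) The vortex is orbitally unstable. Some solutions of Eq. (3) that start arbitrarily close to it in $H^2$ reach a fixed $L^2$ distance from all its images under phase shifts, translations and rotations.*

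*For the energy minimizers, the constants in (a) depend only on $S$.*

By Eq. (2), the original equation (1) thus has of order $(g\kappa)^{1/4}\sqrt N$ modes with growth rates between $\gamma\omega_0$ and $C\omega_0$, where $\omega_0\propto N$.

Throughout, $c$ and $C$ denote positive constants that may depend on $S$.

## III. STATIONARY SOLUTIONS

### A. The variational problem

We prove Theorem 1(a) by concentration-compactness [15]. Let $I$ be the infimum of $E$ at norm $M=4\pi^2$.

The nonlocal term is at most $C\|n\|_{6/5}^2\le C\|n\|_1^{4/3}\|n\|_2^{2/3}$. Hence $I>-\infty$, and minimizing sequences $\psi_j$ are bounded in $H^1$. Spreading out a trial function at fixed norm gives $I<0$, so $\psi_j$ cannot tend to zero in $L^{12/5}$.

By Lions' vanishing lemma, some unit balls carry a fixed amount of norm. By axial symmetry, these balls stay at a bounded distance from the axis. After shifts along $z$, a subsequence therefore converges weakly to some $\psi\ne0$, of norm $M'\le M$.

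Under the dilation $\psi\mapsto\psi(\cdot/s)$, the norm scales as $s^3$. The gradient, contact and attraction energies scale as $s$, $s^3$ and $s^5$. If $M'<M$, the choice $s^3=M/M'$ gives

$$
E[\psi]>\frac{M'}{M}I,\qquad E[\psi_j-\psi]\ge\Big(1-\frac{M'}{M}\Big)I+o(1).
$$

This contradicts the Brezis–Lieb splitting $I=E[\psi]+E[\psi_j-\psi]+o(1)$. Thus $M'=M$, the limit is a minimizer, and the convergence is strong in $H^1$.

Replacing $v$ by $|v|$ does not increase $E$, and the strong maximum principle then gives $u>0$ off the axis. The flow conserves the norm, the energy and the form $v e^{iS\theta}$. Compactness of minimizing sequences therefore gives orbital stability, by the Cazenave–Lions argument [15]. ∎

### B. The compacton limit

We use the following result [16]. Every minimizing sequence of $\mathcal F$, among nonnegative densities of fixed mass, has a subsequence that converges after translations, weakly in $L^2$, to a minimizer. The attraction energy converges as well, and the minimizers are radially decreasing. The Euler–Lagrange equation gives $\Delta n+n=0$ on the support, so the minimizer of mass $4\pi^2$ is $\rho$.

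Approximating $\sqrt\rho$ in $L^2\cap L^4$ by smooth functions that vanish near the axis shows that $\limsup_{\varepsilon\to0}I\le\mathcal F[\rho]$. Hence the gradient energy tends to zero, and $u^2$ is a minimizing sequence of $\mathcal F$.

After translations, $u^2\to\rho$ strongly in $L^2$, because $\mathcal F$ and its attraction part both converge. It converges in $L^1$ because the masses agree. Axial symmetry forces the centers to approach the axis, so shifts along $z$ suffice. Multiplying Eq. (4) by $u$ and integrating gives $4\pi^2\mu\to\int\rho\,[\rho-(-\Delta_y)^{-1}\rho]\,dy=-4\pi^2$. This proves (b).

For (c), the first limit in Eq. (7) follows from Eq. (6), because $1/|y|\in L^2+L^\infty$. The maximum principle then gives $u^2\le\sup W\le2$.

Take any sequence of points $x_\varepsilon$, and pass to a subsequence with $W_0(\varepsilon x_\varepsilon)\to\beta$. Suppose first that their distance from the axis is bounded. By elliptic estimates, the $z$-translates of $u$ converge locally uniformly, along a subsequence, to a bounded solution $v\ge0$ of

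$$
-\Delta v+S^2v/r^2+v^3=\beta v .
$$

If $\beta\le0$, the maximum principle gives $v=0$, as required.

Let $\beta>0$. Since $u>0$ solves Eq. (4), the operator $-\Delta+S^2/r^2+u^2-W$ is nonnegative, and this property passes to the limit. The operator $-\Delta+S^2/r^2-\beta$ is not nonnegative. So neither $v$ nor any limit of its $z$-translates vanishes identically, and all of them are positive off the axis. Consequently, $\sup_zv$ is a bounded subsolution of the radial equation, and $\inf_zv$ is a positive supersolution.

Any such subsolution $v_+$ and supersolution $v_-$ are ordered, by the Brezis–Oswald argument [17]. Test their inequalities with $\chi^2(v_+^2-v_-^2)_+/v_\pm$, subtract, and complete the square. This gives

$$
\int\chi^2(v_+^2-v_-^2)_+^2\,r\,dr\le C\int\chi'^2\,r\,dr .
$$

Logarithmic cutoffs at $0$ and $\infty$ make the right side tend to zero while $\chi\to1$. Hence $v_+\le v_-$. Comparing both $\sup_zv$ and $\inf_zv$ with the solution $\sqrt\beta f(\sqrt\beta r)$ shows that $v$ equals this solution.

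If the distance from the axis diverges, translate by $x_\varepsilon$ instead. The centrifugal term disappears. The same reasoning makes the constants $\sup v$ and $\inf v$ a subsolution and a supersolution, the latter positive when $\beta>0$. Thus $v^2=\max(\beta,0)$.

Both cases agree with Eq. (7), and the points were arbitrary. ∎

## IV. THE VORTEX CORE

From now on $S\ge2$. The cross-section of the vortex at unit density is described by

$$
H=T_\perp+V,\qquad V=\begin{pmatrix}2f^2-1&f^2\\f^2&2f^2-1\end{pmatrix},
$$

acting in $L^2(r\,dr;\mathbb C^2)$. Note that $-1\le V\le2$.

### A. The profile and the negative-energy direction

Put $F=f/r^S$. Equation (5) becomes

$$
(r^{2S+1}F')'=-r^{2S+1}(1-f^2)F .
\tag{9}
$$

Together with $f'>0$, this gives $0<-rF'<SF$.

**Lemma 1.** $\;1-f^2\le 5S^2/(3r^2)$.

*Proof.* Let $Y=r^2(1-f^2)$ and $v=rf'/f$. The function $(1-f^2)F$ decreases, so integration of Eq. (9) yields

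$$
Y\le(2S+2)(S-v).
$$

Since $Y(0)=0$ and $Y(\infty)=S^2$, it is enough to bound $Y$ at an interior maximum. We have

$$
rv'=S^2-v^2-Y,\qquad rY'=2Y-2r^2f^2v .
$$

At a maximum, $0\ge r(rY')'=-2r^2f^2(S^2+v^2+2v-Y)$.

Write $v=\beta S$. As $S\ge2$, the two bounds give

$$
Y/S^2\le\min\{3(1-\beta),\ 1+\beta+\beta^2\}.
$$

The first expression is at most $5/3$ for $\beta\ge4/9$, and the second is at most $5/3$ for $0\le\beta\le4/9$. ∎

By Lemma 1, the quadratic form of the matrix $\mathrm{diag}(0,4S^2/r^2)+V$ is at least

$$
\frac{S^2}{r^2}\Big[4|b|^2-\frac53(|a|^2+|b|^2)\Big]+f^2|a+b|^2 .
$$

The bracket is positive when $a=-b\ne0$. Hence, for large $r$, the whole expression exceeds $c\,r^{-2}(|a|^2+|b|^2)$. We can therefore fix a smooth, compactly supported scalar function $p(r)\ge0$ such that

$$
\mathrm{diag}(0,4S^2/r^2)+V+p\ \ge\ \frac{c}{1+r^2}.
\tag{10}
$$

Set $H^0=H+p$. It follows from Eq. (10) that the negative spectrum of $H$ consists of a finite number $n_-$ of eigenvalues.

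**Lemma 2.** $\;n_-\ge1$.

*Proof.* This is a known fact, and we use a test function of the type employed in Ref. [9]:

$$
w=r^{1-S}\Big(f'+\frac{Sf}{r},\ f'-\frac{Sf}{r}\Big)=(rF'+2SF,\ rF').
$$

It is square integrable because $S\ge2$. Differentiation of Eq. (5) gives

$$
Hw=2(S-1)\big(a'/r,\ b'/r+2Sb/r^2\big).
$$

Hence

$$
\langle Hw,w\rangle=4S(S-1)\Big[\int_0^\infty rF'^2dr-SF(0)^2\Big].
$$

This is negative, since $\int rF'^2dr\le S\int F|F'|\,dr=SF(0)^2/2$. ∎

### B. Real frequencies

**Lemma 3.** *If $\nu\ne0$ is real, $(H+\nu\sigma_3)w=0$ and $\langle Hw,w\rangle\le0$, then $w=0$.*

*Proof.* Suppose that $w\ne0$. The assumptions give $\nu(\|a\|^2-\|b\|^2)\ge0$.

Let $\nu<0$, so that $\|a\|\le\|b\|$. By Lemma 1, $4S^2/r^2+2f^2-1\ge1$. The second equation then gives $(1+|\nu|)\|b\|^2\le\|a\|\,\|b\|$, which is impossible.

Let $\nu>0$, so that $\|b\|\le\|a\|$. Multiply the first equation by $\bar a$ and use $2|a|^2-|a||b|\ge-|b|^2/8$. This gives $(\nu-1)\|a\|^2\le\|b\|^2/8$, so $\nu\le9/8$.

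Introduce

$$
h=\frac{2S^2}{r^2},\quad q=h+f^2-1,\quad \Omega=h-\nu,\quad A=a+b,\quad B=a-b .
$$

Lemma 1 reads $f^2\ge1-5h/6$, so $q>0$. The equations become

$$
\Delta_rA=(q+2f^2)A-\Omega B,\qquad \Delta_rB=qB-\Omega A .
\tag{11}
$$

For $\sqrt r\,(A,B)$, this is a constant-coefficient system plus an integrable $O(r^{-2})$ perturbation at infinity. The squared exponents of the constant system are $1\pm\sqrt{1+\nu^2}$, one positive and one negative. By Levinson's theorem [18], the only square-integrable solution is, up to a factor, the real exponentially decaying one. Its derivative has the corresponding asymptotics, and

$$
B/A\to\frac{\nu}{1+\sqrt{1+\nu^2}}\in(0,\nu/2).
$$

Put $\alpha=\nu/2<1$ and $Z=\alpha A-B$. After a choice of sign, $A$, $B$ and $Z$ are positive and have negative derivatives at large $r$. We follow them inward. A positive function with $\Delta_r\ge0$ and a negative derivative keeps both signs as $r$ decreases.

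In the outer region, where $\Omega\le0$, all coefficients in Eq. (11) are nonnegative. So are those in

$$
\Delta_rZ=qZ+(\nu f^2+\Omega)A-\alpha\Omega B,
$$

because $\nu f^2+\Omega\ge(1-5\nu/6)h\ge0$. Thus $A$, $B$, $Z$ and their derivatives keep their signs down to the radius where $\Omega=0$.

In the inner region, where $\Omega\ge0$, we eliminate $B$:

$$
\begin{aligned}
\Delta_rA&=(q+2f^2-\alpha\Omega)A+\Omega Z,\\
\Delta_rZ&=(q+\alpha\Omega)Z+[\nu f^2+(1-\alpha^2)\Omega]A .
\end{aligned}
$$

Again all coefficients are nonnegative, since $h+\frac65f^2\ge\frac65$ implies

$$
q+2f^2-\alpha\Omega=(1-\alpha)h+3f^2-1+2\alpha^2\ge2\alpha^2-\tfrac65\alpha+\tfrac15>0 .
$$

Therefore $rA'\le-c<0$ all the way to $r=0$. This gives $\int A'^2r\,dr=\infty$, a contradiction. ∎

### C. An auxiliary damped problem

Let $\Pi=\{\operatorname{Re}\lambda>0\}$. On $\Pi$, define

$$
\Theta(\lambda)=\frac{1+|\lambda|^2}{\operatorname{Re}\lambda},
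$$

which dominates $|\lambda|$, $1/|\lambda|$ and $|\lambda|/\operatorname{Re}\lambda$.

We use the regularized determinant $\det_2$ of Hilbert–Schmidt (HS) operators, with the following standard properties [19]:

- $\log|\det_2(1-K)|\le\frac12\|K\|_{\rm HS}^2$.
- If $\|K\|<1$, then $\log\det_2(1-K)=-\sum_{n\ge2}\operatorname{tr}K^n/n$.
- The zeros of a perturbation determinant are the eigenvalues of the perturbed operator, with their algebraic multiplicities.

For real $\tau\ne0$ and $\lambda\in\Pi$, set

$$
K(\tau,\lambda)=p^{1/2}\big[H^0+\lambda(\tau^2-i\sigma_3)\big]^{-1}p^{1/2},\qquad d(\tau,\lambda)={\det}_2(1-K).
$$

Multiply the operator in brackets by $|\lambda|/\lambda$. Its real part is then at least $\cos(\arg\lambda)\,X$, where $X=H^0+|\lambda|\tau^2$. Hence the inverse exists, $d$ is holomorphic in $\Pi$, and

$$
\|K\|_{\rm HS}\le\frac{\|p^{1/2}X^{-1}p^{1/2}\|_{\rm HS}}{\cos(\arg\lambda)} .
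$$

Use Eq. (10) to compare $X$ with the radial Neumann Laplacian on a disk containing the support of $p$. The $j$-th eigenvalue of $p^{1/2}X^{-1}p^{1/2}$ is then at most $C/(j^2+|\lambda|\tau^2)$. Consequently, for all $0<\varrho\le1$,

$$
\|K(\tau,\lambda/\varrho)\|_{\rm HS}^2\le\frac{C}{\cos^2(\arg\lambda)\,(1+|\lambda|\tau^2)^{3/2}}\le\frac{C\,\Theta(\lambda)^3}{1+\tau^2}.
\tag{12}
$$

**Lemma 4.** *The zeros $\lambda_j(\tau)$ of $d(\tau,\cdot)$ in $\Pi$ have the following properties.*

*(i) There are at most $n_-$ of them, counted with multiplicity, and at least one when $|\tau|$ is large.*

*(ii) $|\lambda_j(\tau)|\le\min(3,\tau^{-2})$.*

*(iii) The closure of the set of all zeros, over all $\tau\neq0$, meets the imaginary axis only at $0$.*

*Proof.* The zeros are the growth exponents of the damped flow $(\tau^2-i\sigma_3)\dot w=-Hw$. Along this flow,

$$
\frac{d}{dt}\langle Hw,w\rangle=-2\tau^2\|\dot w\|^2 .
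$$

In any finite sum of root spaces with $\lambda\in\Pi$, solutions tend to zero as $t\to-\infty$. So $H$ is negative definite on that sum, and its dimension is at most $n_-$.

For large $|\tau|$, the generator multiplied by $\tau^2$ is $-(1-i\sigma_3/\tau^2)^{-1}H$. This is a small relatively bounded perturbation of $-H$, which has an isolated positive eigenvalue by Lemma 2. This proves (i).

For a normalized eigenvector, pair the equation with $w$ and with $\sigma_3w$. This gives

$$
\operatorname{Re}(1/\lambda)\,\langle Hw,w\rangle=-\tau^2,\qquad
|\lambda|\tau^2\le|\langle Hw,w\rangle|,\qquad
|\lambda|\le|\langle Hw,\sigma_3w\rangle| .
\tag{13}
$$

Thus $-1\le\langle Hw,w\rangle<0$ and $\langle T_\perp w,w\rangle\le1$. Since $\|V\|\le2$, (ii) follows.

Suppose that zeros $\lambda_n$, with parameters $\tau_n$ and normalized eigenvectors $w_n$, converge to $i\nu\ne0$. By Eq. (13), $\tau_n\to0$. A subsequence of $w_n$ converges weakly in the form domain to some $w$, and $\langle pw_n,w_n\rangle\to\langle pw,w\rangle$.

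If $w=0$, then $\langle H^0w_n,w_n\rangle<\langle pw_n,w_n\rangle\to0$. The Cauchy–Schwarz inequality for $H^0$ then gives $\langle Hw_n,\sigma_3w_n\rangle\to0$, so $\lambda_n\to0$ by Eq. (13). This is false, and therefore $w\ne0$.

The limit satisfies $(H+\nu\sigma_3)w=0$, and $\langle Hw,w\rangle\le0$ by lower semicontinuity. This contradicts Lemma 3. ∎

## V. DYNAMICS

### A. Growing modes: proof of Theorem 2(a)

**Step 1. The 3D determinant.** With $\rho=\rho(\varepsilon x)$, define

$$
P=\rho\,p(\sqrt\rho\,r),\qquad \mathcal H^0=T+V_\varepsilon+P .
$$

Then $0\le P\le C/(1+r^2)$, and $P=0$ for $|z|>\pi/\varepsilon$. By Eq. (7),

$$
V_\varepsilon=\rho V(\sqrt\rho\,r)+(\rho-W_0)+o(1)
$$

uniformly, and $\rho-W_0\ge0$. The rescaled form of Eq. (10) therefore gives $\mathcal H^0\ge-\delta_\varepsilon$, with $\delta_\varepsilon\to0$.

Let $\mathcal M=\mathcal H^0+\delta_\varepsilon\ge0$. For $\|w\|=1$, put $e=\|(\mathcal M-i\lambda\sigma_3)w\|$. Pairing with $w$, dividing by $\lambda$ and taking the real part gives $\langle\mathcal Mw,w\rangle\le\Theta e$. Next pair with $\sigma_3w$, and use the Cauchy–Schwarz inequality together with $\sigma_3\mathcal M\sigma_3\le\mathcal M+C$. This gives

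$$
\Theta^{-1}\le|\lambda|\le e+\sqrt{\Theta e\,(\Theta e+C)} .
$$

Hence $e\ge c\,\Theta^{-3}$, and the same bound holds for the adjoint.

It follows that $R(\lambda)=(\mathcal H^0-i\lambda\sigma_3)^{-1}$ exists on the domains $\{\delta_\varepsilon\Theta^3<c/2\}$, which exhaust $\Pi$. There,

$$
\|R\|\le C\Theta^3,\qquad \|R(1+T)\|\le C\Theta^4 .
$$

The Fourier–Hankel transform and the bound $sJ_l(s)^2\le C$, for $l=0$ and $l=2S$, give for any multiplier $\phi$

$$
\|\phi\,(1+T)^{-1}\|_{\rm HS}^2\le C\iint|\phi|^2\,dr\,dz .
\tag{14}
$$

For $\phi=P$ or $\phi=P^{1/2}$, the right side is $O(1/\varepsilon)$. The gravitational term is much smaller. By the Hardy–Littlewood–Sobolev inequality and Eq. (6),

$$
\|\mathcal G\|_{\rm HS}^2\le C\iint\frac{u^2(y)\,u^2(y')}{|y-y'|^2}\,dy\,dy'\le C .
\tag{15}
$$

Define

$$
D_\varepsilon(\lambda)={\det}_2\big[1-R(\lambda)(P+\mathcal G)\big].
$$

Its zeros are the eigenvalues of problem (8), and the preceding estimates give

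$$
\varepsilon\log|D_\varepsilon(\lambda)|\le C\,\Theta(\lambda)^8 .
\tag{16}
$$

**Step 2. The limit at large real $\lambda$.** Since $T$ commutes with $\sigma_3$, we have $\|(T-i\lambda\sigma_3)^{-1}\|\le1/\operatorname{Re}\lambda$. Fix $\Lambda\ge6$ so large that, for $\operatorname{Re}\lambda\ge\Lambda$, the Neumann series of $R$ around this operator converges uniformly and $\|R\|(\|P\|+\|\mathcal G\|)\le1/2$. Enlarge $\Lambda$ so that also $\|K(\tau,\lambda)\|\le1/2$ there.

Write $\rho_s=\sin s/s$ for the limiting density on the axis. Let $dm=ds\,d\tau/2\pi$ on $(-\pi,\pi)\times\mathbb R$. We claim that, for real $\lambda\ge\Lambda$,

$$
\lim_{\varepsilon\to0}\varepsilon\log D_\varepsilon(\lambda)=G_0(\lambda):=\sqrt\lambda\int\log d(\tau,\lambda/\rho_s)\,dm .
\tag{17}
$$

Expand $\log D_\varepsilon$ in traces. After multiplication by $\varepsilon$, the $n$-th term is $O(2^{-n})$. By Eqs. (14) and (15), dropping $\mathcal G$ changes the sum by $O(\varepsilon^{1/2})$. It remains to find the limit of $\varepsilon\operatorname{tr}(RP)^n$ for each $n\ge2$.

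Let $\chi_s$ be the indicator of the slab $0\le z-s/\varepsilon\le1$. Then

$$
\varepsilon\operatorname{tr}(RP)^n=\int\operatorname{tr}\big[\chi_sP^{1/2}R\,(PR)^{n-1}P^{1/2}\chi_s\big]\,ds .
\tag{18}
$$

The integrand is uniformly bounded by Eq. (14), and it vanishes for $|s|>\pi+\varepsilon$.

Fix $|s|<\pi$ and shift $z$ by $s/\varepsilon$. By Eq. (7), $V_\varepsilon$ and $P$ converge pointwise and boundedly to $\rho_sV(\sqrt{\rho_s}\,r)$ and $\rho_s\,p(\sqrt{\rho_s}\,r)$. By the Neumann series, $(1+T)R$, $R(1+T)$ and their adjoints converge strongly. By Eq. (14) and dominated convergence, $\chi_sP^{1/2}(1+T)^{-1}$ converges in the HS norm. The two outer factors $\chi_sP^{1/2}R$ and $RP^{1/2}\chi_s$ thus converge in the HS norm, and the middle factors converge strongly.

The integrand in Eq. (18) therefore tends to the trace per unit length of a $z$-independent operator. We Fourier transform in $z$ and rescale $r$ by $\sqrt{\rho_s}$. This trace equals

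$$
\int\frac{dk}{2\pi}\operatorname{tr}\Big[p^{1/2}\Big(H^0+\frac{k^2-i\lambda\sigma_3}{\rho_s}\Big)^{-1}p^{1/2}\Big]^n
=\sqrt\lambda\int\frac{d\tau}{2\pi}\operatorname{tr}K(\tau,\lambda/\rho_s)^n,
$$

where $k=\sqrt\lambda\,\tau$. Summation over $n$ proves Eq. (17). By Vitali's theorem, the convergence extends locally uniformly to $\operatorname{Re}\lambda>\Lambda$.

**Step 3. Few growing modes would make the limit holomorphic.** Suppose that the lower bound in Theorem 2(a) fails. Then there are $\varepsilon_n\to0$ for which fewer than $1/(n\varepsilon_n)$ eigenvalues have $\operatorname{Re}\lambda\ge1/n$.

The functions $\varepsilon_n\log|D_{\varepsilon_n}|$ are subharmonic. They are locally bounded above by Eq. (16), and they converge for $\operatorname{Re}\lambda>\Lambda$. By the compactness theorem for subharmonic functions [20], a subsequence converges in $L^1_{\rm loc}(\Pi)$.

Their Laplacians are $2\pi\varepsilon_n$ times the counting measures of the eigenvalues, and these tend to zero on compact sets. The limit is therefore harmonic. Hence $G_0$ extends to a function $G$ holomorphic in all of $\Pi$, with $\operatorname{Re}G\le C\Theta^8$.

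We will use the Borel–Carathéodory inequality in the following form, obtained by mapping $\Pi$ onto a disk. If $J$ is holomorphic in $\Pi$, then

$$
\operatorname{Re}J\le L\,\Theta^k\ \text{ and }\ |J(\Lambda)|\le L\quad\Longrightarrow\quad|J|\le CL\,\Theta^{k+1}.
\tag{19}
$$

In particular, $|G|\le C\Theta^9$.

**Step 4. The limit cannot be holomorphic.** Put $\zeta_j=\rho_s\lambda_j(\tau)$, and factor out the zeros:

$$
d(\tau,\lambda/\rho_s)=e^{\phi(s,\tau,\lambda)}\prod_j(1-\zeta_j/\lambda).
$$

Here $\phi$ is holomorphic in $\lambda\in\Pi$. We fix its branch by using the principal logarithms of the factors, and the trace series for $\log d$, at $\lambda=\Lambda$. Lemma 4 gives

$$
\sum_j|\zeta_j|\le\frac{C}{1+\tau^2}.
\tag{20}
$$

Together with Eq. (12), this yields $|\phi(s,\tau,\Lambda)|\le C/(1+\tau^2)$.

To bound $\operatorname{Re}\phi$, average it over the circle of radius $\varrho=\frac12\operatorname{Re}\lambda$ around $\lambda$. The average of $-\log|1-\zeta/\lambda'|$ over points $\lambda'$ of that circle is

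$$
\log|\lambda|-\log\max(\varrho,|\lambda-\zeta|)\le|\zeta|/\varrho .
$$

Equations (12) and (20) thus give $\operatorname{Re}\phi\le C\Theta^3/(1+\tau^2)$. By Eq. (19), the function $\Phi=\int\phi\,dm$ is holomorphic in $\Pi$, and $|\Phi|\le C\Theta^4$.

The contribution of the zeros is

$$
\Psi(\lambda)=\int\sum_j\log(1-\zeta_j/\lambda)\,dm .
\tag{21}
$$

Let $\Sigma$ be the closure of the union of all segments $[0,\lambda_j(\tau)]$. By Lemma 4, $\Sigma$ is compact, is star-shaped about $0$, and lies in $\Pi\cup\{0\}$. By Eq. (20), $\Psi$ is holomorphic outside $\Sigma$ and vanishes at infinity.

For real $\lambda\ge\Lambda$, Eq. (17) says that $\Psi=G/\sqrt\lambda-\Phi$. The right side is holomorphic in $\Pi$, and $\Pi\setminus\Sigma$ is connected. So $\Psi$ continues to a single-valued holomorphic function on $\mathbb C\setminus\{0\}$, with a Laurent series

$$
\Psi=\sum_{n\ge1}c_n\lambda^{-n}.
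$$

In $\Pi$, the continued function is bounded by $C\Theta^{10}$. In the left half-plane, Eqs. (20) and (21) give $|\Psi|\le C/|\operatorname{Re}\lambda|$, because there $|\log(1-\zeta/\lambda)|\le|\zeta|/|\operatorname{Re}\lambda|$. Hence

$$
|\Psi(\lambda)|\le C|\operatorname{Re}\lambda|^{-10}\qquad\text{for }|\lambda|\le1 .
$$

On the circle $|\lambda|=\varrho$ we have $|\lambda^2+\varrho^2|=2\varrho|\operatorname{Re}\lambda|$. Therefore, for every $n\ge0$,

$$
\frac1{2\pi i}\oint_{|\lambda|=\varrho}\lambda^{n-1}(\lambda^2+\varrho^2)^{10}\,\Psi(\lambda)\,d\lambda=O(\varrho^{\,n+10}).
$$

As $\varrho\to0$, the left side tends to $c_{n+20}$. So these coefficients vanish, and $\Psi$ is a polynomial in $1/\lambda$ without a constant term.

For $\xi>0$, we have $|\xi\log(1+\zeta/\xi)|\le|\zeta|$, and this quantity tends to zero as $\xi\to0$. Dominated convergence in Eq. (21) gives $\xi\,\Psi(-\xi)\to0$. The polynomial must then vanish identically. However,

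$$
\operatorname{Re}\Psi(-1)=\int\sum_j\log|1+\zeta_j|\,dm>0,
$$

because $\operatorname{Re}\zeta_j>0$ and, by Lemma 4(i), zeros exist for all large $|\tau|$.

This contradiction proves the lower bound. The argument applies to an arbitrary sequence of minimizers, so for them the constants depend only on $S$.

**Step 5. Upper bounds.** If $\lambda\in\Pi$ is an eigenvalue and $\|w\|=1$, pairing Eq. (8) with $w$ gives $\langle\mathcal Hw,w\rangle=0$. Hence $\langle Tw,w\rangle\le C$. Pairing with $\sigma_3w$ then gives $|\lambda|\le C$.

The eigenvalues with $\operatorname{Re}\lambda\ge\gamma$ thus lie in a fixed compact subset of $\Pi$. By Jensen's formula, with Eqs. (16) and (17), there are at most $C/\varepsilon$ of them. ∎

### B. Nonlinear instability: proof of Theorem 2(b)

Fix $\varepsilon<\varepsilon_0$ small enough that $\mu<0$. Then $\varphi=ue^{iS\theta}$ is smooth and decays exponentially. The substitution $\psi=e^{-i\mu t}(\varphi+\eta)$ gives

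$$
\dot\eta=\mathcal L\eta+\mathcal N(\eta),\qquad \|\mathcal N(\eta)\|_{H^2}\le C\|\eta\|_{H^2}^2\quad\text{for }\|\eta\|_{H^2}\le1 .
$$

Here $\mathcal L=\mathcal L_0+\mathcal V$, and $\mathcal L_0=i(\Delta+\mu)$ is skew-adjoint. The real-linear operator $\mathcal V$ consists of a compact operator and multiplications by bounded functions that vanish at infinity.

We bound the linear flow as in Ref. [21], after complexification. For compactly supported $\chi$, the free resolvent satisfies $\|\chi(-\Delta-\sigma)^{-1}\chi\|=O(|\sigma|^{-1/2})$ at large nonreal $\sigma$. Approximating $\mathcal V$ in norm, we find that

$$
\|\mathcal V(\lambda-\mathcal L_0)^{-1}\mathcal V\|\to0\qquad\text{as }|\lambda|\to\infty,\ \operatorname{Re}\lambda\ge\gamma .
$$

By the analytic Fredholm theorem, the spectrum of $\mathcal L$ in this half-plane is a finite set of eigenvalues, and the resolvent is bounded at large $|\lambda|$. The set is nonempty by part (a).

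Let $\lambda_*$ have the largest real part $\beta$, and let $v$ be its eigenvector. The Gearhart–Prüss theorem gives $\|e^{t\mathcal L}\|\le Ce^{3\beta t/2}$ in $L^2$. The same bound holds in $H^2$, which is the domain of $\mathcal L$.

Take $\eta(0)=\delta\operatorname{Re}v$, with $v$ real if $\lambda_*$ is real. Duhamel's formula and a continuity argument give

$$
\|\eta(t)-\delta\operatorname{Re}(e^{\lambda_*t}v)\|_{H^2}\le C\delta^2e^{2\beta t}
$$

for as long as $\delta e^{\beta t}\le\vartheta$. Here $\vartheta$ is small and independent of $\delta$.

Near $\varphi$, its symmetry orbit is a smooth manifold whose tangent space lies in $\ker\mathcal L$. This kernel meets the span of $\operatorname{Re}v$ and $\operatorname{Im}v$ only at zero. At the time when $\delta e^{\beta t}=\vartheta$, the $L^2$ distance from the orbit is therefore at least $c\vartheta-C\vartheta^2$. This is positive for small $\vartheta$, and it does not depend on $\delta$. ∎

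## VI. CONCLUSION

We have shown that the GPE with the gravity-like attraction supports vortex TSTMs of every winding number, with no threshold in the norm. They are stable against axisymmetric perturbations and approach a true compacton as $N\sqrt{g\kappa}\to\infty$.

In the same limit, every one of them with $S\ge2$ is unstable against azimuthal perturbations. The number of growing modes in the channel $m=S$ increases as $\sqrt N$, and their growth rates increase as $N$. The large-norm stabilization inferred in Ref. [3] therefore does not occur for any $S\ge2$. For each such $S$, stable energy-minimizing vortices can exist only in a bounded range of $N\sqrt{g\kappa}$.

The constants $c$, $\gamma$ and $\varepsilon_0$ are not explicit. The theorem thus does not decide stability at the particular parameters simulated in Ref. [3]. The weakness of the instability found numerically in a uniform medium [8] suggests that it may also be missed in runs of finite length. The case $S=1$ is not covered by Theorem 2.

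As an extension, it would be useful to determine whether stable multiply charged TSTMs exist at intermediate norms, and to identify the states into which the unstable vortices decay.
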